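\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\bf Flattening of CR singular points without ellipticity or non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We study when a real analytic submanifold $M\subset\C^{n+1}$ of real codimension two can be mapped biholomorphically into a real hyperplane near a CR singular point. By a theorem of Cartan, this amounts to asking when $M$ locally bounds a Levi-flat hypersurface that is real analytic up to $M$. For $n\ge2$ there is an obvious necessary condition, which involves only the CR points of $M$. We determine exactly for which quadratic parts this condition is also sufficient, and we prove a corresponding result for singular points of any order.

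Let $(z,w)\in\C^n\times\C$ be coordinates in which the singular point is $0$ and $T_0M=\{w=0\}$. After holomorphic quadratic terms are absorbed into $w$, the equation of $M$ is
\begin{equation}\label{M}
w=\rho(z,\bar z)=Q(z,\bar z)+O(|z|^3),\qquad
Q=\sum_{j,k=1}^n\big(b_{jk}z_j\bar z_k+c_{jk}\bar z_j\bar z_k\big).
\end{equation}
The singular point is called \emph{non-degenerate} if $\det(b_{jk})\ne0$.

\begin{defn}
$M$ is \emph{holomorphically flattenable} at $0$ if there is a holomorphic germ $\Phi(z,w)$, with $\Phi(0)=0$ and $\Phi_w(0)\neq0$, that is real-valued on $M$. It is \emph{formally flattenable} if this holds for a formal power series $\Phi$ and the Taylor series of $\rho$.
\end{defn}

In the first case $M\subset\C^n\times\R$ in the coordinates $(z,\Phi)$. In the second, truncations of $\Phi$ flatten $M$ to any prescribed finite order. A CR point of $M$ is \emph{non-minimal} if it lies on a CR submanifold of $M$ of smaller dimension and the same CR dimension. We call $M$ \emph{non-minimal} if all its CR points near $0$ are. A holomorphically flattenable $M$ is non-minimal.

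The subject began with Bishop [Bis]. For $n=1$, elliptic points are holomorphically flattenable by the work of Moser--Webster [MW] and Huang--Krantz [HK], while hyperbolic points need not be [MW]. For $n\ge2$, the role of non-minimality was brought out by Dolbeault--Tomassini--Zaitsev [DTZ]. Huang--Yin [HY] treated the case where $(b_{jk})$ is positive definite. They proved that a non-minimal $M$ is formally flattenable if some Bishop invariant is not parabolic, and holomorphically flattenable if some Bishop invariant is elliptic. Fang--Huang [FH] then proved holomorphic flattening at every non-degenerate point that has an elliptic direction. Among non-degenerate points, this leaves out exactly those in $\C^3$ whose quadratic part is equivalent to
\begin{equation}\label{FH}
|z_1|^2-|z_2|^2+\lambda(z_1^2+\bar z_1^2+z_2^2+\bar z_2^2),\qquad \lambda\ge\tfrac12 .
\end{equation}
Lebl--Noell--Ravisankar [LNR] reduced flattening, under a rank condition on $Q$, to the existence of a suitable first integral for the CR orbits. They pointed out that the problem remained open for (\ref{FH}) and for degenerate points. See [FHYZ] for smooth elliptic points and [GS] for a recent survey.

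Our first theorem settles the case (\ref{FH}), and also the degenerate case as far as it can be decided by $Q$. From now on $n\ge2$. We call $Q$ \emph{exceptional} if, after a complex linear change of $z$, one of the following holds:
\begin{itemize}
\item[(E1)] $Q$ does not depend on $\bar z_2,\dots,\bar z_n$;
\item[(E2)] $Q$ depends only on $\bar z$;
\item[(E3)] $Q=\bar z_1(z_2+\bar z_2)$.
\end{itemize}

\begin{thm}\label{A}
Let $Q$ be as in (\ref{M}).
\begin{itemize}
\item[(a)] If $Q$ is not exceptional, then every smooth non-minimal $M$ with quadratic part $Q$ is formally flattenable, and every real analytic non-minimal $M$ with quadratic part $Q$ is holomorphically flattenable.
\item[(b)] If $Q$ is exceptional, then there is a real algebraic non-minimal $M$ with quadratic part $Q$ that is not even formally flattenable.
\end{itemize}
\end{thm}

In each exceptional case the matrix $(b_{jk})$ has rank at most one. Hence:

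\begin{cor}\label{cor}
Let $M$ be real analytic, with $\operatorname{rank}(b_{jk})\ge2$. Then $M$ is holomorphically flattenable at $0$ if and only if it is non-minimal. In that case $M$ is, near $0$, the boundary of a Levi-flat hypersurface that is real analytic up to $M$. In particular this holds at every non-degenerate CR singular point.
\end{cor}

Theorem \ref{A} comes from a result that allows $\rho$ to vanish to high order. Give $z_j$ and $\bar z_j$ a positive integer weight $\kappa_j$. The \emph{leading form} of $M$ is the non-zero part $P(z,\bar z)$ of lowest weight in the Taylor series of $\rho$, once the holomorphic terms have been discarded. We consider the condition
\begin{itemize}
\item[(R)] the polynomials $P_{\bar z_1},\dots,P_{\bar z_n}$ have no common non-constant factor in $\C[z,\bar z]$.
\end{itemize}

\begin{thm}\label{B}
Let $P$ be a leading form, for some choice of weights, that satisfies (R). Unless
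\begin{equation}\label{exc}
P=\overline{h(z)}\,r(z,\bar z)
\end{equation}
for a non-constant holomorphic polynomial $h$ and a real-valued polynomial $r$, every smooth non-minimal $M$ with leading form $P$ is formally flattenable, and is holomorphically flattenable if it is real analytic. If (\ref{exc}) holds, then some real algebraic non-minimal $M$ with leading form $P$ is not formally flattenable.
\end{thm}

For instance, the positive statement applies to $P=|z_1|^{2k_1}+\dots+|z_n|^{2k_n}$ for all $k_j\ge1$. Condition (R) cannot be dropped (Example \ref{ex4}). We do not classify the leading forms of higher order that violate it. The following convergence theorem, however, needs no assumption on the leading form.

\begin{thm}\label{C}
Let $M$ be real analytic with a CR singular point at $0$, and not Levi-flat at its CR points. If $M$ is formally flattenable, then it is holomorphically flattenable.
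\end{thm}

This fails for Levi-flat $M$ (Example \ref{ex5}).

Let us describe the method. In [HY] and [FH], convergence comes from Bishop discs, which is why an elliptic direction is needed. We use no discs. We start, as in [HY], from the brackets of the tangential Cauchy--Riemann fields, but we record non-minimality in a single integrable one-form $\pb\rho+\mu\,\p\bar\rho$, where $\mu$ is a quotient of two Levi forms ($\S2$). The main difficulty is that $\mu$ may have poles. In $\S3$ a degree count shows that, for a homogeneous model, poles occur only in the case (\ref{exc}). In $\S4$ we show that terms of higher weight cannot create poles, and this gives the formal flattening. In $\S5$ we deduce convergence from the Frobenius theorem and a theorem of Gabrielov and Eakin--Harris. That step is in the spirit of the work of Mattei--Moussu [MM] on formal first integrals. The examples are in $\S6$.

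\section{Consequences of non-minimality and statement of Theorem \ref{formal}}

We write $\zeta$ for $\bar z$ and treat it as an independent variable. Let $K$ be the field of fractions of $\C[[z,\zeta]]$. Forms and vector fields have coefficients in $K$, and $d=\p+\pb$, where $\p$ acts in $z$ and $\pb$ in $\zeta$. Conjugation is the involution $u^*(z,\zeta)=\bar u(\zeta,z)$, where $\bar u$ has the conjugate coefficients. It extends to forms and vector fields. We call $u$ \emph{real} if $u^*=u$. A family of polynomials is \emph{coprime} if its members have no common non-constant factor.

Let $f\in\C[[z,\zeta]]$ satisfy $f(0)=0$ and $\pb f\ne0$. In the applications $f$ is the Taylor series of $\rho$. Put
\[
g=f^*,\qquad \alpha=\pb f,\qquad \beta=\p g=\alpha^*,
\]
\[
L_{ij}=g_{z_j}\frac{\p}{\p z_i}-g_{z_i}\frac{\p}{\p z_j},\qquad
\bar L_{ij}=f_{\zeta_j}\frac{\p}{\p \zeta_i}-f_{\zeta_i}\frac{\p}{\p \zeta_j}.
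\]
These fields span the $K$-vector space $\cH=\ker\alpha\cap\ker\beta$, of dimension $2n-2$. Let $\cG$ be the $K$-span of these fields and all their iterated brackets. It is closed under brackets. We say that
\begin{itemize}
\item $u\in K$ is \emph{CR} if $\pb u\wedge\alpha=0$, that is, if $\bar L_{ij}u=0$ for all $i,j$;
\item $f$ is \emph{Levi-flat} if $\cG=\cH$;
\item $f$ is \emph{non-minimal} if $\dim\cG<2n$;
\item $f$ is \emph{formally flattenable} if $\Phi(z,f)$ is real for some $\Phi\in\C[[z,w]]$ with $\Phi(0)=0$ and $\Phi_w(0)\ne0$.
\end{itemize}
If $f$ is replaced by $\Psi(z,f)$, where $\Psi(0)=0$ and $\Psi_w(0)\neq0$, then $\alpha$ and $\beta$ are multiplied by units. So none of these notions changes.

Suppose that $M$ is smooth and non-minimal, and parametrize it by $z$. Where $\pb\rho\ne0$, the fields $L_{ij},\bar L_{ij}$ formed from $\rho$ span the complexified complex tangent space. They are therefore tangent to the submanifold given by non-minimality, and so are their brackets. Where $\pb\rho=0$, all these fields and brackets vanish. Thus the determinant of any $2n$ of them vanishes near $0$, and the Taylor series of $\rho$ is non-minimal in the above sense. For real analytic $M$ the converse holds by Nagano's theorem [Na], which provides through each point a submanifold whose tangent spaces are spanned by a given Lie algebra of real analytic vector fields.

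The Levi form is recorded by
\[
\Lambda=\p\pb f\wedge\alpha\wedge\beta,\qquad \Lambda^*=\p\pb g\wedge\alpha\wedge\beta .
\]
Since $d\alpha=\p\pb f$ and $d\beta=-\p\pb g$, the series $f$ is Levi-flat if and only if $\Lambda=0$. Moreover
$\pb\beta\wedge\beta=\sum_{i<j}(g_{z_j}\pb g_{z_i}-g_{z_i}\pb g_{z_j})\wedge dz_i\wedge dz_j$. Therefore
\begin{equation}\label{LF}
f\ \text{is Levi-flat}\iff\text{all quotients } g_{z_i}/g_{z_j}\ (g_{z_j}\ne0)\ \text{are CR}.
\end{equation}

\begin{lem}\label{mu}
Let $f$ be non-minimal and not Levi-flat. Then the annihilator of $\cG$ is spanned by a form $\alpha+\mu\beta$, where
\begin{equation}\label{mueq}
\Lambda=\mu\Lambda^*,\qquad \mu\mu^*=1 .
\end{equation}
The $(1,0)$-form $\theta=\mu\beta-\p f$ satisfies
\begin{equation}\label{int}
\alpha+\mu\beta=df+\theta,\qquad (df+\theta)\wedge d\theta=0,
\end{equation}
and its coefficients are CR.
\end{lem}

\begin{proof}
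Here $\dim\cG=2n-1$, so the annihilator of $\cG$ is spanned by one form $\omega=a\alpha+b\beta$. As $\cG$ is closed under brackets, $\omega\wedge d\omega=0$. Hence $d\omega$ is a multiple of $\omega$ in the exterior algebra, and
$0=d\omega\wedge\alpha\wedge\beta=a\Lambda-b\Lambda^*$.
Since $\Lambda\ne0$, both $a$ and $b$ are non-zero, and we may take $a=1$, $b=\mu$. Conjugating $\Lambda=\mu\Lambda^*$ gives $\mu\mu^*=1$. Now $\omega\wedge d\omega=0$ reads as (\ref{int}). Its part of type $(1,2)$ is $\alpha\wedge\pb\theta=0$, which is the last assertion.
\end{proof}

\begin{lem}\label{nec}
Suppose that $u=\Phi(z,f)$ is real, where $\Phi\in\C[[z,w]]$ and $a=\Phi_w(z,f)$ is not the zero series. Then $du=a\alpha+a^*\beta$, and $f$ is non-minimal. If $f$ is not Levi-flat, then $\mu=a^*/a$. In particular, if $f$ is formally flattenable and not Levi-flat, then $\mu$ is a unit of $\C[[z,\zeta]]$.
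\end{lem}

\begin{proof}
We have $\pb u=a\alpha$ and $\p u=(\pb u)^*=a^*\beta$. So $\cH$ annihilates $u$, and hence so does $\cG$.
\end{proof}

Fix the weights $\kappa_j$. From now on \emph{homogeneous} means weighted homogeneous, and $dz_j$, $d\zeta_j$ have weight $\kappa_j$. The next two sections prove the following.

\begin{thm}\label{formal}
Let $f=P+(\text{terms of higher weight})$, where $P$ is homogeneous of weight $\delta>0$, satisfies (R), and has $P(z,0)=0$. Suppose that $f$ is non-minimal and that $P$ is not of the form (\ref{exc}). Then $f$ is formally flattenable and is not Levi-flat.
\end{thm}

\section{Homogeneous models, proof of Theorem \ref{formal}---Part I}

In this section $f=P$ is a homogeneous polynomial of weight $\delta>0$ that satisfies (R), and $G=P^*$. We allow $P$ to have holomorphic terms unless we say otherwise. By (R), the $G_{z_j}$ are coprime. The map $\pi=(z,P):\C^{2n}\to\C^{n+1}$ is dominant, so $\pi^*$ is injective on rational functions and forms. It preserves weights when $w$ is given weight $\delta$.

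We write $\deg_\zeta$ for the largest weight that the $\zeta$-variables contribute to a monomial of a polynomial. It is additive under products, also in $\C(z)[\zeta]$.

For quadratic $P$, part (i) of the next lemma is due to [LNR].

\begin{lem}\label{CR}
\begin{itemize}
\item[(i)] Every CR polynomial is a polynomial in $(z,P)$.
\item[(ii)] Every CR rational function is a rational function of $(z,P)$.
\item[(iii)] If $U_1,\dots,U_s\in\C[z,w]$ are coprime, then so are $U_1(z,P),\dots,U_s(z,P)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $u$ be a CR polynomial that depends on $\zeta$. Then $\pb u=v\,\pb P$ with $v$ rational. The reduced denominator of $v$ divides every $P_{\zeta_j}$, so $v$ is a polynomial, and $\deg_\zeta v<\deg_\zeta u$. Applying $\pb$ shows that $v$ is CR. By induction $v=V(z,P)$. Choose a polynomial $U$ with $U_w=V$. Then $u-U(z,P)$ depends only on $z$.

(ii) By the Jacobian criterion over the field $\C(z)$, a CR rational function $u$ is algebraic over $\C(z,P)$. So $D(z,P)u$ is integral over $\C[z,P]$ for some non-zero polynomial $D$. As $\C[z,\zeta]$ is integrally closed, $D(z,P)u$ is a polynomial. It is CR, and (i) applies.

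(iii) Suppose that all $U_i(z,P)$ vanish on an irreducible hypersurface $X\subset\C^{2n}$. Then $\pi(X)$ lies in an algebraic set of dimension at most $n-1$. So every non-empty fibre of $\pi|_X$ has dimension at least $n$, and is thus a whole space $\{z\}\times\C^n$. On such a fibre $P$ is constant. Hence $\pb P=0$ on $X$, contrary to (R).
\end{proof}

\begin{lem}\label{den}
Let $\nu$ be a homogeneous rational function and $E$ a polynomial, and suppose that the coefficients of $\nu\,\p G-\p E$ are CR. Then there are coprime polynomials $A,B_1,\dots,B_n\in\C[z,w]$, with $A\ne0$, such that $a=A(z,P)$ and $b=\nu a$ are coprime homogeneous polynomials and
\begin{equation}\label{B-eq}
b\,G_{z_j}-a\,E_{z_j}=B_j(z,P),\qquad 1\le j\le n .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{CR}(ii), we can write $\nu G_{z_j}-E_{z_j}=B_j(z,P)/A(z,P)$ with $A,B_1,\dots,B_n$ coprime. This gives (\ref{B-eq}). Since all $bG_{z_j}$ are polynomials, so is $b$. A common factor of $a$ and $b$ divides all $B_j(z,P)$, so it is constant by Lemma \ref{CR}(iii). Thus $b/a$ is the reduced form of $\nu$. As $\nu$ is homogeneous, so are $a$ and $b$.
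\end{proof}

For quadrics, the next lemma is part of the classification of Gong--Lebl [GL].

\begin{lem}\label{flatmodel}
$P$ is Levi-flat if and only if $\p\pb P=0$.
\end{lem}

\begin{proof}
If $\p\pb P=0$, then $\Lambda=0$. Conversely, let $P$ be Levi-flat. By (\ref{LF}) and Lemma \ref{CR}(ii), the vector $(G_{z_j})_j$ is proportional to a vector $(U_j(z,P))_j$ with coprime polynomials $U_j$. Both vectors have coprime entries, so the factor is a constant. Since $G_{z_j}$ has weight less than $\delta$, the polynomial $U_j$ does not involve $w$. Hence $\pb\p G=0$.
\end{proof}

We can now classify the non-minimal models.

\begin{prop}\label{models}
Suppose in addition that $P(z,0)=0$, and that $P$ is non-minimal and not of the form (\ref{exc}). Then $\p\pb P\ne0$, and $cP+F_0(z)$ is real for some constant $c\neq0$ and some homogeneous polynomial $F_0$ of weight $\delta$.
\end{prop}

\begin{proof}
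If $\p\pb P=0$, then $P=P(0,\zeta)$, which has the form (\ref{exc}) with $r=1$. So $\p\pb P\neq0$, and $P$ is not Levi-flat.

\medskip
{\bf Step I.} \emph{There is a homogeneous polynomial $F(z,w)$, with coprime first partial derivatives and $F_w\neq0$, such that $F(z,P)$ is real.}

By (\ref{mueq}), $\mu$ is rational and homogeneous of weight $0$. By Lemma \ref{mu}, we may apply Lemma \ref{den} with $\nu=\mu$ and $E=P$. We get $\mu=b/a$ in reduced form, and the form $\Omega=A\,dw+\sum B_j\,dz_j$ satisfies
\[
\sigma:=\pi^*\Omega=a\alpha+b\beta .
\]
From $\mu\mu^*=1$ we get $b/a=a^*/b^*$. So $b=\varepsilon a^*$ for a constant $\varepsilon$ with $|\varepsilon|=1$. Multiplying $\Omega$ by a constant, we arrange that $b=a^*$. Then $\sigma$ is real.

The fields $\bar L_{ij}$ annihilate $z$ and $P$, so they lie in the kernel of $d\sigma=\pi^*d\Omega$. By reality, so do the $L_{ij}$. If $d\sigma\ne0$, its kernel has codimension at least two, and therefore equals $\cH$. But the kernel of a closed form is closed under brackets, and $\cH$ is not. Thus $d\sigma=0$, and $d\Omega=0$.

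Write $\Omega=dF$ with $F$ a polynomial and $F(0)=0$. The differential $\sigma$ of $F(z,P)$ is real and homogeneous. So $F(z,P)$ is real, and $F$ is homogeneous, say of weight $N$.

\medskip
{\bf Step II.} \emph{$F$ has degree one in $w$.}

Write $F=\sum_{j=j_0}^{e}F_j(z)w^j$ with $F_{j_0}F_e\ne0$, and suppose that $e\ge2$. Since the partial derivatives of $F$ are coprime, $w^2$ does not divide $F$. So $j_0\le1<e$.

Let $k$ and $l$ be the smallest and the largest $\zeta$-weight of a monomial of $P$. Then $k\ge1$, because $P(z,0)=0$. Also $\deg_\zeta P=l$ and $\deg_\zeta G=\delta-k$. The smallest and the largest $\zeta$-weight in $F(z,P)$ are $j_0k$ and $el$. Since $F(z,P)$ is real, its set of $\zeta$-weights is invariant under $t\mapsto N-t$. Therefore
\[
e(k+l)>j_0k+el=N\ge e\delta,
\]
which gives
\begin{equation}\label{gap}
\deg_\zeta G=\delta-k<l .
\end{equation}

Now divide $B_j$ by $A=F_w$ in $\C(z)[w]$. The remainder $\Gamma_j$ has degree at most $e-2$ in $w$. The $\Gamma_j$ are not all zero, by Gauss's lemma, because $A$ involves $w$ and $A,B_1,\dots,B_n$ are coprime. By (\ref{B-eq}),
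\[
b\,G_{z_j}\equiv\Gamma_j(z,P)\pmod a\qquad\text{in }\C(z)[\zeta].
\]
As $a$ and $b$ are coprime in this ring too, $a$ divides
\[
\Xi_{ij}=G_{z_i}\Gamma_j(z,P)-G_{z_j}\Gamma_i(z,P).
\]
On the other hand, (\ref{gap}) gives
\[
\deg_\zeta\Xi_{ij}\le\delta-k+(e-2)l<(e-1)l=\deg_\zeta a .
\]
So all $\Xi_{ij}$ vanish, and $(G_{z_j})_j$ is proportional to the non-zero vector $(\Gamma_j(z,P))_j$. By (\ref{LF}), $P$ is Levi-flat. This is a contradiction, so $e=1$.

\medskip
{\bf Step III.} We now have $F=h(z)w+F_0(z)$ with $h\neq0$, and
\[
hP+F_0=h^*G+F_0^* .
\]
Suppose that $h$ is not constant. Then $h(0)=0$, and setting $\zeta=0$ gives $F_0=0$. Thus $hP=h^*G$. Since $h$ and $h^*$ involve different variables, $P=h^*r$ and $G=hr$ for a polynomial $r$. Conjugating the first equation gives $r^*=r$. This is (\ref{exc}), which was excluded. So $h$ is a constant $c$.
\end{proof}

\section{Formal flattening, proof of Theorem \ref{formal}---Part II}

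Let $f$ be as in Theorem \ref{formal}. Each of the fields $L_{ij},\bar L_{ij}$ of $f$ is the corresponding homogeneous field of $P$ plus terms of higher weight. The same then holds for their iterated brackets, and for the determinant of any $2n$ of these. Hence $P$ is non-minimal, and Proposition \ref{models} applies. Replacing $f$ by $cf+F_0(z)$, we may assume that
\begin{equation}\label{q}
f=q+(\text{terms of higher weight}),
\end{equation}
where $q$ is real, homogeneous of weight $\delta$, satisfies (R), and has $\p\pb q\ne0$.

By Lemma \ref{flatmodel}, $\p\pb q\wedge\pb q\wedge\p q\ne0$. This form is the part of lowest weight, $3\delta$, of both $\Lambda$ and $\Lambda^*$. So $f$ is not Levi-flat, and $\mu$ and $\theta$ are defined.

In the rest of this section, ``CR'' refers to the model $q$, and the results of $\S3$ are used with $P=G=q$.

\begin{lem}\label{both}
If $u$ is rational and both $u$ and $u^*$ are CR, then $u$ is a rational function of $q$.
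\end{lem}

\begin{proof}
The function $u$ is annihilated by the space $\cG$ of the model. This space is $\ker dq$, since $q$ is real and not Levi-flat. So $du\wedge dq=0$. By Lemma \ref{CR}(ii), $u=U(z,q)$. As $dz_1,\dots,dz_n,dq$ are independent, all $U_{z_j}$ vanish.
\end{proof}

\begin{lem}\label{sep}
If $\chi(z)$ is a non-zero homogeneous polynomial of positive weight, then $q$ does not divide $\chi-\chi^*$.
\end{lem}

\begin{proof}
Suppose that it does. Setting $z=0$ shows that $q(0,\zeta)\neq0$. So $\deg_\zeta q=\delta$, and $q(0,\zeta)$ is the part of $q$ of $\zeta$-weight $\delta$.

The field $Y=\chi_{z_j}\p/\p z_i-\chi_{z_i}\p/\p z_j$ annihilates $\chi-\chi^*$. It follows that every irreducible factor $p$ of $\chi-\chi^*$ divides $Yp$. Hence $q$ divides $Yq$. But $Y$ annihilates $q(0,\zeta)$ and does not raise $\zeta$-weights, so $\deg_\zeta Yq<\delta$. Thus $Yq=0$ for all $i,j$, and $\p q$ is proportional to $d\chi$. The quotients $q_{z_i}/q_{z_j}$ then depend only on $z$. By (\ref{LF}), $q$ is Levi-flat, a contradiction.
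\end{proof}

Write $\ord u$ for the lowest weight occurring in a series $u$. Extend it to $K$ by $\ord(u/v)=\ord u-\ord v$, and to forms by taking the minimum over their terms. If $\ord u\ge t$, let $[u]_t$ be the part of $u$ of weight $t$. For a quotient of two series, this is the quotient of their lowest parts if $\ord u=t$, and is $0$ if $\ord u>t$. Thus $[u]_t$ is a homogeneous rational function or form. The operation is additive, respects products, and commutes with $d$ and with conjugation.

\begin{prop}\label{step}
Let $f$ be non-minimal and of the form (\ref{q}). Suppose that $\ord(f-g)=m<\infty$, so that $m>\delta$, and put $E=[f-g]_m$. Then there is a homogeneous polynomial $\Phi(z,w)$ of weight $m$ with
\begin{equation}\label{cob}
E=\Phi(z,q)^*-\Phi(z,q).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step I.} \emph{The equation for $E$.} By (\ref{mueq}),
\[
(\mu-1)\Lambda^*=\p\pb(f-g)\wedge\alpha\wedge\beta .
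\]
The right side has order at least $m+2\delta$, and $\ord\Lambda^*=3\delta$. So $\ord(\mu-1)\ge m-\delta>0$. Put $\nu=[\mu-1]_{m-\delta}$. From $\mu\mu^*=1$ we get $\nu^*=-\nu$.

Since $\theta=(\mu-1)\p g-\p(f-g)$, we have $\ord\theta\ge m$ and
\[
\vartheta:=[\theta]_m=\nu\,\p q-\p E .
\]
The part of weight $m+\delta$ of the second equation in (\ref{int}) is
\begin{equation}\label{lin}
dq\wedge d\vartheta=0 .
\end{equation}
Its part of type $(1,2)$ says that the coefficients of $\vartheta$ are CR.

\medskip
{\bf Step II.} \emph{A solution with poles only along $w=0$.} Apply Lemma \ref{den} to $\nu$ and $E$. It gives
\[
\vartheta=\sum_j\Theta_j(z,q)\,dz_j,\qquad \Theta_j=B_j/A,
\]
where $a=A(z,q)$ is the reduced denominator of $\nu$. Because $\nu^*=-\nu$, the polynomial $a^*$ is a constant multiple of $a$. By Lemma \ref{both}, $A$ depends only on $w$. Being homogeneous, it is a monomial. So $\Theta_j\in\C[z,w,w^{-1}]$.

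Equation (\ref{lin}) now says that $\p\Theta_j/\p z_i=\p\Theta_i/\p z_j$. Integrating the coefficient of each power of $w$, we find a homogeneous $\Phi\in\C[z,w,w^{-1}]$ of weight $m$ with $\Phi_{z_j}=\Theta_j$. Put $u=\Phi(z,q)$. Then
\[
\p(E+u)=\big(\nu+\Phi_w(z,q)\big)\p q .
\]
Also $\p u^*$ is a multiple of $\p q$, because $u$ is CR. So $X=E+u-u^*$ satisfies $\p X\wedge\p q=0$, which means that $X^*$ is CR. Since $E^*=-E$, we have $X^*=-X$.

By Lemma \ref{both} and homogeneity, either $X=0$, or $\delta$ divides $m$ and $X=\gamma q^{m/\delta}$ with $\gamma\in i\R$. In the second case we subtract $\frac\gamma2w^{m/\delta}$ from $\Phi$, which makes $X$ zero. Thus (\ref{cob}) holds with $\Phi\in\C[z,w,w^{-1}]$.

\medskip
{\bf Step III.} \emph{There is no pole.} Otherwise $\Phi=w^{-k}\big(\chi(z)+w\Phi_1(z,w)\big)$, where $k\ge1$, $\Phi_1$ is a polynomial, and $\chi\ne0$ is homogeneous of weight $m+k\delta$. Multiplying (\ref{cob}) by $q^k$, we see that $q$ divides $\chi-\chi^*$. This contradicts Lemma \ref{sep}.
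\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
We have seen that $f$ is not Levi-flat. If $f$ is not real, take $\Phi$ from Proposition \ref{step} and put $\tilde f=f+\Phi(z,f)$. Since $m>\delta$, we have $\Phi_w(0)=0$, and $\tilde f$ is again non-minimal and of the form (\ref{q}). By (\ref{cob}), $\ord(\tilde f-\tilde f^*)>m$. Repeat this step. If the process does not stop, the weights of the successive corrections tend to infinity. So the compositions of the substitutions $w\mapsto w+\Phi(z,w)$ converge formally to a series $\Psi$ with $\Psi(0)=0$ and $\Psi_w(0)=1$, and $\Psi(z,f)$ is real.
\end{proof}

\section{Holomorphic flattening, proofs of the positive results}

We use the following theorem of Eakin--Harris [EH]; see also Gabrielov [Gab].

\begin{thm}\label{EH}
Let $\varphi:(\C^s,0)\to(\C^t,0)$ be a holomorphic germ of generic rank $t$, and let $U$ be a formal power series in $t$ variables. If $U\circ\varphi$ converges, then $U$ converges.
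\end{thm}

\begin{proof}[Proof of Theorem \ref{C}]
Now $f=\rho(z,\zeta)$ converges and is not Levi-flat. Let $\Psi$ be a formal series with $\Psi(0)=0$ and $\Psi_w(0)\ne0$ such that $\Psi(z,f)$ is real. By Lemma \ref{nec}, $f$ is non-minimal and $\mu\in\C[[z,\zeta]]$. By (\ref{mueq}), $\mu$ is also a quotient of two convergent series. Since $\C[[z,\zeta]]$ is faithfully flat over $\C\{z,\zeta\}$, the series $\mu$ converges. Hence so does $\theta=\mu\beta-\p f$.

Lemma \ref{nec} also gives $d\big(\Psi(z,f)\big)=\Psi_w(z,f)\,(df+\theta)$. Therefore
\[
\theta=\sum_j\Theta_j(z,f)\,dz_j,\qquad \Theta_j=\Psi_{z_j}/\Psi_w .
\]
The map $(z,f)$ has generic rank $n+1$, so the $\Theta_j$ converge by Theorem \ref{EH}. Thus
\[
\Omega=dw+\sum_j\Theta_j\,dz_j=d\Psi/\Psi_w
\]
is a holomorphic, non-vanishing, integrable one-form near $0\in\C^{n+1}$. By the Frobenius theorem it has a holomorphic first integral $\Phi$ with $\Phi(0,w)=w$. In the coordinates $(z,\Phi)$, the series $\Psi$ does not depend on $z$. So $\Psi=\psi(\Phi)$ for an invertible formal series $\psi$ in one variable.

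It remains to achieve reality. The series $u=\Phi(z,f)$ is convergent and non-constant. As $\psi(u)$ is real, we have $u^*=\varphi(u)$, where $\varphi=\bar\psi^{-1}\circ\psi$. Theorem \ref{EH}, with $t=1$, shows that $\varphi$ converges. Choose $c\in\{1,i\}$ with $c+\bar c\,\varphi'(0)\ne0$. Then $\tilde\Phi=c\,\Phi+\bar c\,\varphi(\Phi)$ is holomorphic, $\tilde\Phi(0)=0$ and $\tilde\Phi_w(0)\neq0$. Finally, $\tilde\Phi(z,f)=cu+\bar cu^*$ is real.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{B}]
Let $f$ be the Taylor series of $\rho$. By $\S2$ it is non-minimal. Theorem \ref{formal}, applied to $f-f(z,0)$, shows that $M$ is formally flattenable and not Levi-flat. If $M$ is real analytic, Theorem \ref{C} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a) and Corollary \ref{cor}]
Take all weights equal to $1$. If the linear forms $Q_{\zeta_j}$ span a space of dimension at most one, then (E1) holds after a linear change of $z$. So a non-exceptional $Q$ is the leading form of $M$ and satisfies (R).

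Suppose that $Q=h^*r$ as in (\ref{exc}). If $h$ is quadratic, then (E2) holds. If $h$ is linear, then $r=\ell+\ell^*$ for a linear form $\ell(z)$. We get (E1) if $\ell$ is a multiple of $h$, and (E3) otherwise. Hence the first assertion of Theorem \ref{B} applies to every non-exceptional $Q$.

For the corollary, the necessity of non-minimality follows from Lemma \ref{nec}. Once $\rho$ is real-valued, $M$ is the boundary of $\{\operatorname{Im}w=0,\ \operatorname{Re}w\ge\rho(z,\bar z)\}$.
\end{proof}

\section{Examples, sharpness of the theorems}

Examples \ref{ex1} and \ref{ex2} prove the second assertion of Theorem \ref{B}. Together with Example \ref{ex3}, they prove Theorem \ref{A}(b).

\begin{example}\label{ex1}
Let $P=h^*r$ be as in (\ref{exc}), with $r$ non-constant, and suppose that (R) holds. Then $h$ is homogeneous, so $h(0)=0$. Take $f=P$. Since $P$ depends on $z$ and $P(z,0)=0$, we have $\p\pb P\neq0$. So $f$ is not Levi-flat, by Lemma \ref{flatmodel}. The product $hf=hh^*r$ is real. Lemma \ref{nec}, with $\Phi=h(z)w$, shows that $f$ is non-minimal and that $\mu=h^*/h$. This is not a power series, so $f$ is not formally flattenable. This covers (E3), a case that appears in [FH, Example 3.1].
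\end{example}

\begin{example}\label{ex2}
Let $P=h^*$, where $h(z)$ is a non-zero homogeneous polynomial with $h=O(|z|^2)$. Put $s=1+\sum z_j\zeta_j$ and $f=h^*s$. Then $g=hs$ and $\beta=s\,dh+h\,\p s$, whence
\[
\Lambda^*=hs\;\p\pb\log s\wedge\alpha\wedge\beta .
\]
At the points $\zeta=\bar z$, the form $i\p\pb\log s$ is positive definite and $\alpha=\bar\beta$. As $n\ge2$, it follows that $\Lambda^*\ne0$. Again $hf$ is real, so $f$ is non-minimal, $\mu=h^*/h$, and $f$ is not formally flattenable. This covers (\ref{exc}) with $r$ constant, and (E2) with $Q\neq0$.
\end{example}

\begin{example}\label{ex3}
Let $Q$ be of type (E1), possibly zero, and put $f=Q+z_2^2\zeta_1$. All $L_{ij}$ and $\bar L_{ij}$ annihilate $z_1$ and $\zeta_1$, so $f$ is non-minimal. Suppose that $u=\Phi(z,f)$ is real, with $\Phi(0)=0$ and $\Phi_w(0)\ne0$. Then $u$ does not depend on $\zeta_2$, and so, being real, it does not depend on $z_2$. Solving for $f$ gives $f=\Psi(z,u)$ for a formal series $\Psi$. Since $Q$ has degree at most one in $z$, differentiating twice in $z_2$ gives
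\[
2\zeta_1=\Psi_{z_2z_2}(z,u).
\]
But the linear part of $u$ does not involve $\zeta$, so neither does the linear part of the right side. Hence $f$ is not formally flattenable.
\end{example}

\begin{example}\label{ex4}
The manifold $w=|z|^4+i|z|^6$ is non-minimal, because the fields $L_{ij},\bar L_{ij}$ annihilate $|z|^2$. Its leading form $|z|^4$ is not of the form (\ref{exc}), but it violates (R). Suppose that $\Phi(z,\rho)$ is real. Averaging over the rotations $z\mapsto e^{it}z$ shows that
\[
\Phi(0,\rho)=\Phi_w(0)\big(|z|^4+i|z|^6\big)+O(|z|^8)
\]
is real. This forces $\Phi_w(0)=0$. So (R) cannot be omitted from Theorem \ref{B}.
\end{example}

\begin{example}\label{ex5}
Let $\gamma>1/2$ be such that $\gamma t^2-t+\gamma=0$ has no root of unity as a solution. Moser--Webster [MW] showed that the surface $w=z_1\bar z_1+\gamma\bar z_1^2+\gamma z_1^3\bar z_1$ in $\C^2$ is formally, but not holomorphically, flattenable. The same equation defines a Levi-flat $M\subset\C^{n+1}$. It is formally flattenable, and restriction to $z_2=\dots=z_n=0$ shows that it is not holomorphically flattenable. So Theorem \ref{C} does not extend to Levi-flat manifolds.
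\end{example}

\end{document}
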